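\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\bind}{bind}
\newcommand{\ov}[1]{\overline{#1}}

\title{\Large\bfseries A short proof of the sharp bound on the binding number of $K_k$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Lin and Yang recently settled a conjecture of Brandt by showing that, for $k\ge6$, the binding number of a $K_k$-free graph never exceeds $k-2$. We give a short, self-contained proof of their theorem for all $k\ge6$. A single exchange argument shows that, in a minimal counterexample to a statement about the complement, a maximum clique is dominated by two vertices outside it. This gives a contradiction at once for $k\ge7$, and after one more count for $k=6$.
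\end{abstract}

\textbf{Keywords:} Binding number; $K_k$-free graph; Brandt's conjecture; Private clique

\textbf{MSC 2020:} 05C35; 05C69.

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. For a set $S$ of vertices of a graph $G$, we write $N_G(S)$ for the set of all vertices, inside or outside $S$, that have a neighbor in $S$. If $G$ has at least one vertex, its binding number is
\[
 \bind(G)=\min\left\{\frac{|N_G(S)|}{|S|}:\ \varnothing\ne S\subseteq V(G),\ N_G(S)\ne V(G)\right\}.
\]

This parameter is due to Woodall~\cite{Woodall}, who showed that $\bind(G)\ge3/2$ forces a Hamilton cycle. Shi~\cite{Shi} proved that the same condition forces a triangle, and Goddard and Kleitman~\cite{GK} later found a short proof of this fact. For larger cliques, Brandt predicted that balanced complete multipartite graphs are extremal.

\begin{conjecture}[Brandt~\cite{Brandt}; see also~\cite{Goddard}]\label{conj:brandt}
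If $k$ is large enough, then no $K_k$-free graph has binding number greater than $k-2$.
\end{conjecture}

Kane and Mohanty~\cite{KM} obtained the upper bound $k-4/3$ for $K_k$-free graphs. Lyle and Goddard~\cite{LG} lowered it to $k-3/2-1/(4k-6)$ for $k\ge5$, and showed that the bound $k-2$ fails for $k=4$. Conjecture~\ref{conj:brandt} was recently proved by Lin and Yang in the following form.

\begin{theorem}[Lin and Yang~\cite{LY}]\label{thm:main}
Let $k\ge6$ be an integer. If $G$ is a $K_k$-free graph with at least one vertex, then $\bind(G)\le k-2$. Equality is attained for every such $k$.
\end{theorem}

Their proof treats complements of independence number four, five and at least six in three separate case analyses. It relies on results about dense triangle-free and $K_4$-free graphs from~\cite{AES,DGLS,Jin,Lyle,RW}.

In related work, Hou and Wang~\cite{HW} used an independent transversal lemma of King~\cite{King} to prove that every graph $H$ satisfies $|V(H)|\le\alpha(H)\max\{\omega(H),\,5(\Delta(H)+1)/6\}$. This also yields Theorem~\ref{thm:main} for $k\ge7$. Indeed, if $G$ has order $n$ and $\bind(G)>k-2$, then its complement has $\omega<n/(k-1)$ and $\Delta+1<n/(k-2)$, and $5/(6k-12)\le1/(k-1)$ exactly when $k\ge7$. This deduction does not cover $k=6$.

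We prove Theorem~\ref{thm:main} for all $k\ge6$ with one minimal counterexample, and without using any of these results. The main step is Claim~\ref{cl:partner}: an outside vertex with a neighbor in a maximum clique dominates that clique together with one other outside vertex. This claim takes the place of the exchange lemmas and the three case analyses of~\cite{LY}.

Several ideas come from earlier work. From~\cite{LY} we take cross-complete pairs, the comparison of private cliques with a maximum clique, and the use of a critical edge leaving that clique. The count \eqref{eq:count} is due to Fajtlowicz~\cite{Fajtlowicz}, and the property \eqref{eq:expand} of a minimal counterexample is also used in~\cite{HW}. The successive choice of independent sets in Claim~\ref{cl:partner} is modeled on Haxell's argument for independent transversals~\cite{Haxell95,Haxell01}. Lemma~\ref{lem:two} adapts the idea of Goddard and Kleitman~\cite{GK} of finding many vertices with identical neighborhoods in a maximal triangle-free graph.

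Our notation is standard. The symbols $\alpha(H)$, $\omega(H)$, $\Delta(H)$ and $\ov H$ denote the independence number, clique number, maximum degree and complement of $H$. When the graph is clear, $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$, and $N[S]=\bigcup_{v\in S}N[v]$. A set $T$ \emph{dominates} a set $Q$ if $Q\subseteq N[T]$. The graph with no vertices has independence number $0$.

Section~\ref{sec:prelim} translates the problem to the complement and handles independence number two. Section~\ref{sec:private} derives two lemmas from the count of private cliques. Section~\ref{sec:main} proves one auxiliary theorem and deduces Theorem~\ref{thm:main} from it. Lemmas~\ref{lem:two} and~\ref{lem:small} are needed only for $k=6$.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{LY}, two nonempty, possibly overlapping sets $X,Y\subseteq V(H)$ form a \emph{cross-complete} pair $(X,Y)$ if $X\subseteq N[y]$ for every $y\in Y$.

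We rescale cardinalities to keep the arithmetic simple. Fix an integer $q\ge5$ and a real number $\varepsilon>0$. The \emph{weight} of a vertex set $S$ is $w(S)=\varepsilon|S|$, and $w(H)$ stands for $w(V(H))$. Call $H$ \emph{$q$-light} if
\begin{equation}\label{eq:light}
 w(X)+\frac{w(Y)}{q-1}\le q\qquad\text{for every cross-complete pair $(X,Y)$ in $H$.}
\end{equation}
This property survives the deletion of vertices and edges. Applying it to $(N[v],\{v\})$ for a vertex $v$, and to $(Q,Q)$ for a clique $Q$, we get
\begin{equation}\label{eq:basic}
 w(N[v])\le q,\qquad w(Q)\le q-1.
\end{equation}

\begin{lemma}\label{lem:reduce}
If $\bind(G)>q-1$, then $\varepsilon$ can be chosen so that $\ov G$ is $q$-light and $w(\ov G)>q(q-1)$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be cross-complete in $\ov G$. Then $N_G(X)$ misses the nonempty set $Y$, so
\[
 (q-1)|X|+|Y|<|N_G(X)|+|Y|\le|V(G)|.
\]
Take $\varepsilon=q(q-1)/M$, where $M$ is the largest value of the left side over all such pairs.
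\end{proof}

\begin{lemma}\label{lem:two}
Let $a\ge3$, and let $H$ be a $5$-light graph whose cliques have weight at most $a$. If $\alpha(H)\le2$, then $w(H)\le6+3a/5$.
\end{lemma}
\begin{proof}
Put $n=w(H)$. We may assume that $n>15/2$. After deleting edges, we may also assume that the deletion of any further edge creates an independent set of three vertices.

For each vertex $v$, the set $R(v)=V(H)\setminus N[v]$ is a clique of weight at least $n-5>0$. Choose vertices $u,v$, possibly equal, so that $Y=R(u)\cap R(v)$ is nonempty and as small as possible. With $Z=R(u)\cup R(v)$, we have
\begin{equation}\label{eq:ZY}
 w(Z)+w(Y)\ge2n-10>5,\qquad Z\subseteq N[y]\quad\text{for all }y\in Y.
\end{equation}

Suppose that $y,y'\in Y$ and $x\in N[y]\setminus N[y']$. Then $x\ne y$, since $y\in Z\subseteq N[y']$. So $xy$ is an edge, and our assumption on edges gives a vertex $x'$ with $x,y\in R(x')$. The set $Y'=R(x')\cap R(y')$ contains $x$, and hence $w(Y')\ge w(Y)$. It lies in $N[y]$, because $R(x')$ is a clique containing $y$. It is disjoint from $Z$, because $Z\subseteq N[y']$. Therefore $w(N[y])\ge w(Z)+w(Y)>5$, contrary to \eqref{eq:basic}.

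Thus all vertices of $Y$ have the same closed neighborhood $X\supseteq Z$, and $(X,Y)$ is cross-complete. Since $V(H)\setminus X$ is a clique, $w(X)\ge n-a$. Now \eqref{eq:light} and \eqref{eq:ZY} give
\[
 20\ge3w(X)+\bigl(w(X)+w(Y)\bigr)\ge3(n-a)+2n-10,
\]
that is, $n\le6+3a/5$.
\end{proof}

\section{Private cliques and auxiliary lemmas}\label{sec:private}

Let $I$ be a maximum independent set of a $q$-light graph $H$. Then $I$ meets every closed neighborhood. For $v\in I$, put $P_v=\{z\in V(H):N[z]\cap I=\{v\}\}$. These sets are pairwise disjoint, and replacing $v$ by any vertex of $P_v$ gives a maximum independent set. Replacing $v$ by two nonadjacent vertices of $P_v$ would give a larger independent set, so $P_v$ is a clique, called the \emph{private clique} of $v$. Every vertex of $H$ lies in some $N[v]$ with $v\in I$, and if it lies in only one, then it also lies in $P_v$. Hence
\begin{equation}\label{eq:count}
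 2w(H)\le\sum_{v\in I}\bigl(w(N[v])+w(P_v)\bigr)\le q|I|+\sum_{v\in I}w(P_v).
\end{equation}

For $A\subseteq V(H)$, call a maximum independent set $I$ \emph{$A$-minimal} if no maximum independent set $I'$ satisfies $I'\cap A\subsetneq I\cap A$. For every maximum independent set $J$ there is an $A$-minimal set $I$ with $I\cap A\subseteq J$: subject to this inclusion, make $|I\cap A|$ as small as possible.

\begin{lemma}\label{lem:minimal}
Let $H$ be a $q$-light graph whose cliques have weight at most $a$. If $A\subseteq V(H)$ and $I$ is $A$-minimal, then
\[
 2w(H)\le q|I|+a|I\setminus A|+w(A).
\]
\end{lemma}
\begin{proof}
If $v\in I\cap A$, then $P_v\subseteq A$, since replacing $v$ by a vertex of $P_v\setminus A$ would shrink $I\cap A$. So the private cliques of the vertices of $I\cap A$ have total weight at most $w(A)$. Each of the others has weight at most $a$, and the lemma follows from \eqref{eq:count}.
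\end{proof}

\begin{lemma}\label{lem:small}
Let $3\le a\le4$, and let $H$ be a $5$-light graph whose cliques have weight at most $a$. If $\alpha(H)\le s$, where $s\in\{1,2,3\}$, then $w(H)\le4s-2+5a/8$.
\end{lemma}
\begin{proof}
For $s=1$ we have $w(H)\le a\le2+5a/8$, and the case $s=2$ follows from Lemma~\ref{lem:two}. Let $s=3$, let $Q$ be a maximum clique, and put $b=w(Q)\le a$. If $\alpha(H-Q)\le2$, then $w(H)\le b+6+5a/8\le10+5a/8$. So we may assume that some independent set $I$ of three vertices avoids $Q$.

Suppose that $w(N(v)\cap Q)\ge b/2$ for some $v\in I$. Choose $z\in Q$ nonadjacent to $v$. Then $N[v]\cup N[z]$ has weight at most $10-b/2$, and the remaining vertices form a clique. Hence $w(H)\le10+b/2\le10+5a/8$.

Otherwise no two vertices of $I$ dominate $Q$. Since $I$ does, each of its three private cliques meets $Q$. The pair $(P_v\cup Q,P_v\cap Q)$ is then cross-complete, and \eqref{eq:light} gives
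\[
 4w(P_v)+4b-3w(P_v\cap Q)\le20\qquad(v\in I).
\]
Put $p=\sum_{v\in I}w(P_v)$. The sets $P_v\cap Q$ are disjoint, so adding the three inequalities gives $4p+9b\le60$. As $p\le3b$, we get $p\le60/7$. By \eqref{eq:count},
\[
 w(H)\le\frac{15+p}{2}\le\frac{165}{14}<\frac{95}{8}\le10+\frac{5a}{8}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

Theorem~\ref{thm:main} will follow from one auxiliary theorem.

\begin{theorem}\label{thm:light}
Let $q\ge5$. If $H$ is $q$-light and $\alpha(H)\le q$, then $w(H)\le(q-1)\alpha(H)$.
\end{theorem}
\begin{proof}
With $q$ and $\varepsilon$ fixed, let $H$ be a counterexample for which $|V(H)|+|E(H)|$ is smallest, and write $\alpha=\alpha(H)$. Deleting any edge of $H$ increases the independence number, since otherwise we would have a smaller counterexample. If $S$ is a nonempty independent set, then $\alpha(H-N[S])\le\alpha-|S|$, so $w(H-N[S])\le(q-1)(\alpha-|S|)$ by minimality. Since $w(H)>(q-1)\alpha$, it follows that
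\begin{equation}\label{eq:expand}
 w(N[S])>(q-1)|S|.
\end{equation}

Fix a maximum clique $Q$, and put $a=w(Q)$. By \eqref{eq:count}, $2(q-1)\alpha<(q+a)\alpha$. Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:a}
 q-2<a\le q-1.
\end{equation}
For $u\notin Q$, put $d(u)=w(N(u)\cap Q)$. If $T\subseteq V(H)\setminus Q$ is independent and does not dominate $Q$, then
\begin{equation}\label{eq:trace}
 \sum_{u\in T}d(u)<|T|+1.
\end{equation}
To see this, take $z\in Q\setminus N[T]$. Since $Q\subseteq N[z]$, we have $w(N[T\cup\{z\}])\le q+\sum_{u\in T}(q-d(u))$. Comparing with \eqref{eq:expand} for $S=T\cup\{z\}$ gives \eqref{eq:trace}.

\begin{claim}\label{cl:partner}
If $u\notin Q$ has a neighbor in $Q$, then $\{u,u'\}$ dominates $Q$ for some vertex $u'\notin Q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:partner}]
Let $z_1\in Q$ be adjacent to $u$, and put $A_1=N[z_1]$. Deleting the edge $uz_1$ creates an independent set of $\alpha+1$ vertices, which must contain $u$ and $z_1$. Removing $z_1$ from it leaves a maximum independent set $I_1$ of $H$ with $I_1\cap A_1=\{u\}$.

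As $Q$ is a maximum clique, some $z_2\in Q$ is nonadjacent to $u$. Put $A_2=A_1\cup N[z_2]$, and take an $A_2$-minimal set $I_2$ with $I_2\cap A_2\subseteq I_1$. Since $I_2$ meets $N[z_1]$, we have $I_2\cap A_1=\{u\}$. The set $I_2$ also contains a vertex $u'\in N[z_2]$. Here $u'\ne u$, and so $u'\notin Q$, because $Q\subseteq A_1$.

Suppose that some $z_3\in Q$ is adjacent to neither $u$ nor $u'$. Put $A_3=A_2\cup N[z_3]$, and take an $A_3$-minimal set $I_3$ with $I_3\cap A_3\subseteq I_2$. Since $I_2$ is $A_2$-minimal, $I_3\cap A_2=I_2\cap A_2$, so $I_3$ contains $u$ and $u'$. It also contains a vertex of $N[z_3]$, and hence $|I_3\cap A_3|\ge3$. Each $N[z_i]$ contains $Q$, so $w(A_3)\le3q-2a$. Lemma~\ref{lem:minimal} now gives
\[
 2(q-1)\alpha<q\alpha+a(\alpha-3)+3q-2a,
\]
which rearranges to
\[
 2(q-\alpha)<(5-\alpha)(q-a).
\]
Recall from \eqref{eq:a} that $1\le q-a<2$. If $\alpha\ge5$, the right side is at most $0$, contradicting $\alpha\le q$. If $\alpha<5$, it is less than $2(5-\alpha)$, contradicting $q\ge5$. So $z_3$ does not exist.
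\end{proof}

For $z\in Q$, \eqref{eq:expand} gives $w(N[z])>q-1\ge a$, so some vertex outside $Q$ has a neighbor in $Q$. Choose $x\notin Q$ with $d(x)$ as large as possible. By Claim~\ref{cl:partner},
\begin{equation}\label{eq:pair}
 d(u)+d(x)\ge a\qquad\text{whenever $u\notin Q$ has a neighbor in $Q$.}
\end{equation}
In particular, $d(x)\ge a/2$. On the other hand, $x$ does not dominate the maximum clique $Q$, so $d(x)<2$ by \eqref{eq:trace}. Thus $q-2<a<4$, which is a contradiction if $q\ge6$.

We are left with $q=5$ and $3<a<4$. Put $Y=Q\setminus N(x)$, fix $z\in Y$, and let $W=N[z]\setminus N[x]$. If $u\in W\setminus Q$, then $\{u,x\}$ is independent, and $d(u)+d(x)>3$ by \eqref{eq:pair}. By \eqref{eq:trace}, this pair dominates $Q$, so $u$ is adjacent to every vertex of $Y$. Hence $(Q\cup W,Y)$ is cross-complete. Since $Q\cap W=Y$, we have $w(Q\cup W)=w(W)+d(x)$ and $w(Y)=a-d(x)$. Therefore \eqref{eq:light} and $d(x)\ge a/2$ give
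\[
 w(W)\le5-d(x)-\frac{a-d(x)}4\le5-\frac{5a}{8}.
\]
Let $H'=H-N[\{x,z\}]$. As $\{x,z\}$ is independent and $N[\{x,z\}]=N[x]\cup W$, we have $2\le\alpha\le5$ and
\begin{equation}\label{eq:rest}
 \alpha(H')\le\alpha-2,\qquad w(H')>4\alpha-5-w(W)\ge4(\alpha-2)-2+\frac{5a}{8}.
\end{equation}
For $\alpha\ge3$, this contradicts Lemma~\ref{lem:small} with $s=\alpha-2$. For $\alpha=2$, the graph $H'$ has no vertices, so \eqref{eq:rest} says that $5a/8<2$. Lemma~\ref{lem:small}, applied to $H$ itself, then gives $w(H)\le6+5a/8<8=(q-1)\alpha$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=k-1\ge5$, and suppose that $G$ is $K_k$-free and $\bind(G)>k-2$. Then $\alpha(\ov G)\le q$. By Lemma~\ref{lem:reduce}, for a suitable $\varepsilon$ the graph $\ov G$ is $q$-light and $w(\ov G)>q(q-1)\ge(q-1)\alpha(\ov G)$. This contradicts Theorem~\ref{thm:light}.

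For equality, take the complete $(k-1)$-partite graph $G$ with $m\ge1$ vertices in each part, which contains no $K_k$. A nonempty set $S$ satisfies $N_G(S)\ne V(G)$ exactly when it lies inside one part, and then $|N_G(S)|=(k-2)m$. The largest such sets have $m$ vertices, so $\bind(G)=k-2$.
\end{proof}

\end{document}
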